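\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title[The averaged rate function of RWRE]{The averaged rate function of random walk in a random environment is analytic wherever it is not flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under Sznitman's condition (T), Yilmaz showed that the averaged large deviation rate function $I_a$ of a random walk in a uniformly elliptic i.i.d.\ environment on $\mathbb{Z}^d$ is strictly convex and analytic on an open set near the true velocity. We determine the whole region where this holds, and we assume neither transience nor uniform ellipticity. The open $\ell^1$ ball splits into a compact star-shaped set, on which $I_a$ is affine along rays, and its complement, on which $I_a$ is analytic with positive definite Hessian. In the uniformly elliptic case, Varadhan's variational formula has a unique minimizer at every velocity of the complement. For generic non-nestling walks in $d\ge2$, the flat set is a neighborhood of the origin with analytic boundary, and the formula has no minimizer in its interior.
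\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

Let $U$ be the set of the $2d$ unit vectors of $\mathbb{Z}^d$, $d\ge1$. An environment $\omega$ assigns a probability vector $\omega_x=(\pi(x,x+z))_{z\in U}$ to each site $x$. These vectors are i.i.d.\ under $\mathbb{P}$, and $\E$ is the corresponding expectation. The Markov chain $(X_n)_{n\ge0}$ with transition probabilities $\pi$, started at $x$, has the quenched law $P_x^\omega$ and the averaged law $P_x=\E P_x^\omega$. We write $P_o$ and $E_o$ when $x=0$.

Our only standing assumption is
\begin{equation}\label{nd}
\E[\pi(0,z)]>0\ \text{ for all }z\in U,\qquad\text{and }\ \E[\pi(0,1)\pi(0,-1)]>0\ \text{ if }d=1.
\end{equation}
It allows Dirichlet environments, and environments in which some transitions are forbidden. Some of the results also require uniform ellipticity:
\begin{equation}\label{ue}
\text{there is a $\kappa>0$ such that a.s. }\pi(0,z)\ge\kappa\text{ for all }z\in U.
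\end{equation}
The walk is \emph{nestling} if the origin lies in the convex hull of the support of the law of $\sum_z\pi(0,z)z$.

\subsection{Previous results on averaged large deviations}

Under \eqref{ue}, the laws $P_o(X_n/n\in\cdot\,)$ satisfy the large deviation principle (LDP) with a convex rate function $I_a$. This is due to Comets, Gantert and Zeitouni \cite{CGZ} for $d=1$, and to Varadhan \cite{V} for all $d$. Varadhan also proved that $\{I_a=0\}$ is a point or a line segment, computed $I_a(0)$ (see also \cite{DRSZ}), and gave the following formula.

Let $\mathbf{x}=(x_i)_{i\le0}$ be a path with $x_0=0$ that visits $0$ finitely often, and let $n_z$ be the number of its jumps from $0$ to $z$. Given this past, the averaged probability that the next step is $z$ equals
\[
q(\mathbf{x},z):=\frac{\E\big[\pi(0,z)\prod_{z'}\pi(0,z')^{n_{z'}}\big]}{\E\big[\prod_{z'}\pi(0,z')^{n_{z'}}\big]}.
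\]
Let $\mathcal{E}$ be the set of laws $\mu$ of transient nearest-neighbor paths $(X_i)_{i\in\mathbb{Z}}$ with $X_0=0$ and stationary ergodic increments. Put $m(\mu)=E_\mu[X_1]$, $\mathbf{X}=(X_i)_{i\le0}$ and $q_\mu(\mathbf{X},z)=\mu(X_1=z\,|\,\mathbf{X})$. Then, for $\xi\ne0$,
\begin{equation}\label{var}
I_a(\xi)=\inf_{\mu\in\mathcal{E}:\,m(\mu)=\xi}\mathfrak{I}_a(\mu),\qquad
\mathfrak{I}_a(\mu):=E_\mu\Big[\log\frac{q_\mu(\mathbf{X},X_1)}{q(\mathbf{X},X_1)}\Big].
\end{equation}

In one dimension, intervals of strict convexity and linear pieces of $I_a$ were found in \cite{CGZ}. In higher dimensions the known regularity results are local. Assuming \eqref{ue} and Sznitman's condition (T) \cite{S}, Yilmaz \cite{Y} proved that $I_a$ is strictly convex and analytic on an open set whose closure contains the true velocity $\xi_o$. He also showed that \eqref{var} has a unique minimizer on that set. Peterson and Zeitouni \cite{PZ} gave another proof of the regularity. For nestling walks in $d\ge2$, they showed in addition that $I_a$ is analytic and $1$-homogeneous on an open set containing the open segment from $0$ to $\xi_o$. Bazaes, Mukherjee, Ram\'irez and Saglietti \cite{BMRS} compare $I_a$ with the quenched rate function near any nonzero interior velocity. They do not need (T), but they assume weak disorder.

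\subsection{Regeneration times}

The proofs in \cite{Y,PZ} tilt the law of the path between two regeneration times \cite{SZ} of the original walk. This needs (T), and the tilt must be small enough for the exponential moments of the untilted law to control it. We instead prove exponential moments directly for the tilted weights.

An estimate of this kind is called a mass gap. The decomposition into irreducible bridges behind it goes back to Kesten \cite{K}. Mass gaps were proved by Chayes and Chayes \cite{CC} for self-avoiding walk, and by Flury \cite{F} and Ioffe and Velenik \cite{IV1} for annealed walks in random potentials. For the latter model in $d\ge2$, Ioffe and Velenik \cite{IV2} and Kosygina and Mountford \cite{KM} showed that the transition to ballistic behavior is of first order. Our general plan comes from these works. In particular, splitting a path at first entrance and last exit times into independent pieces and ``hairs'' is taken from \cite{IV1,IV2}.

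Those papers use that the self-interaction is attractive or repulsive, and here it is neither. We replace this property by a choice of slabs, orthogonal to $\theta-\theta_*$ in the notation below. With this choice the hairs gain nothing from the tilt, and they can be summed in each fixed environment.

\subsection{Our results}

Let $\mathcal{S}$ be the support of the law of $\omega_0$, and put
\[
H(\theta):=\log\max_{p\in\mathcal{S}}\sum_{z\in U}p(z)e^{\langle\theta,z\rangle}.
\]
By \eqref{nd}, $H(\theta)\to\infty$ as $|\theta|\to\infty$. Fix a minimizer $\theta_*$ of $H$, and let $\lambda_*:=H(\theta_*)\le0$. Define
\[
\Lambda_a(\theta):=\limsup_{n\to\infty}\frac1n\log E_o\big[e^{\langle\theta,X_n\rangle}\big],\qquad
I_a(\xi):=\sup_{\theta}\{\langle\theta,\xi\rangle-\Lambda_a(\theta)\},
\]
\[
\mathcal{K}:=\{\theta:\Lambda_a(\theta)\le\lambda_*\},\qquad\mathcal{C}:=\mathbb{R}^d\setminus\mathcal{K},\qquad\mathcal{D}:=\{\xi:|\xi|_1<1\}.
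\]

\begin{theorem}\label{main}
Assume only \eqref{nd}.
\begin{itemize}
\item[(a)] The $\limsup$ defining $\Lambda_a$ is a limit, $\min\Lambda_a=\lambda_*$, and $\mathcal{K}$ is compact and convex. On all of $\mathcal{C}$, $\Lambda_a$ is analytic with positive definite Hessian.
\item[(b)] The set $\mathcal{A}:=\nabla\Lambda_a(\mathcal{C})$ is an open subset of $\mathcal{D}$, on which $I_a$ is analytic with positive definite Hessian. The set $\mathcal{F}:=\mathcal{D}\setminus\mathcal{A}$ is compact and star-shaped about $0$, and
\begin{equation}\label{flat}
I_a(\xi)=-\lambda_*+\max_{\theta\in\mathcal{K}}\langle\theta,\xi\rangle\qquad\text{for }\xi\in\mathcal{F}.
\end{equation}
\item[(c)] The laws $P_o(X_n/n\in\cdot\,)$ satisfy the LDP with rate function $I_a$.
\end{itemize}
\end{theorem}

Thus a nonzero $\xi\in\mathcal{D}$ lies in $\mathcal{A}$ if and only if $I_a$ is not affine on $[0,\xi]$. The region $\mathcal{A}$ is therefore optimal: $I_a$ is not strictly convex near any other nonzero velocity. Part (c) removes uniform ellipticity from Varadhan's LDP. Here is a consequence for walks that cannot satisfy (T).

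\begin{corollary}\label{iso}
Assume \eqref{ue} and $d\ge2$. If the law of $\omega_0$ is invariant under the symmetries of the lattice, then $\mathcal{A}=\mathcal{D}\setminus\{0\}$.
\end{corollary}

The next theorem describes the flat set under the condition
\begin{equation}\label{gen}
\mathbb{P}\Big\{\sum_{z\in U}\pi(0,z)e^{\langle\theta_*,z\rangle}<e^{\lambda_*}\Big\}>0.
\end{equation}
Under \eqref{ue}, $\theta_*$ is unique, and it vanishes exactly when the walk is nestling. So \eqref{gen} holds for every non-nestling walk for which $\mathcal{S}$ affinely spans the simplex.

\begin{theorem}\label{flatthm}
Assume \eqref{ue}, \eqref{gen} and $d\ge2$. Then $\mathcal{K}$ has non-empty interior, and its boundary is analytic with positive Gaussian curvature. There is an analytic function $\varrho:\mathbb{S}^{d-1}\to(0,\infty)$ such that
\[
\mathcal{F}=\{tu:u\in\mathbb{S}^{d-1},\ 0\le t\le\varrho(u)\}.
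\]
The function $I_a$ is analytic on $\operatorname{int}\mathcal{F}\setminus\{0\}$ and continuously differentiable on $\mathcal{D}\setminus\{0\}$. It is not differentiable at $0$.
\end{theorem}

\begin{theorem}\label{minthm}
Assume \eqref{ue}. For every $\xi\in\mathcal{A}$, the infimum in \eqref{var} is attained at exactly one measure, which is the stationary concatenation of i.i.d.\ paths with the law \eqref{Q}. Under the assumptions of Theorem \ref{flatthm}, the same is true for $\xi\in\partial\mathcal{F}$, and the infimum is not attained for any $\xi\in\operatorname{int}\mathcal{F}\setminus\{0\}$.
\end{theorem}

\begin{remark}
Suppose that \eqref{ue} holds and \eqref{gen} fails. Then $\pi(x,x+z)e^{\langle\theta_*,z\rangle-\lambda_*}$ is a nestling environment, whose rate function differs from $I_a$ by an affine function. For nestling walks, Theorem \ref{main} and the first part of Theorem \ref{minthm} apply in full. However, we do not prove that $\partial\mathcal{F}$ is smooth for them, nor that $I_a$ is smooth inside $\mathcal{F}$. Near $[0,\xi_o]$ and under (T), these questions are treated in \cite{Y,PZ}.
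\end{remark}

\section{Regeneration for the tilted weights}\label{sec:gap}

\subsection{Traps and bridges}

\begin{lemma}\label{trap}
For every $\epsilon>0$, there are a finite cube $V$ and a $c>0$ such that
\[
P_x(X_0,\dots,X_n\in V)\ge ce^{n(\lambda_*-2\epsilon)}\qquad\text{for all $x\in V$ and $n\ge0$.}
\]
\end{lemma}

\begin{proof}
Let $V=[-R,R]^d\cap\mathbb{Z}^d$ and $f(x)=e^{-\epsilon|x|^2}1_V(x)$. If all neighbors of $x\in V$ are in $V$, then
\[
\max_{p\in\mathcal{S}}\sum_zp(z)\frac{f(x+z)}{f(x)}=e^{-\epsilon+H(-2\epsilon x)}\ge e^{\lambda_*-\epsilon}.
\]
At any other $x\in V$, some inward step multiplies $f$ by $e^{\epsilon(2R-1)}$. By \eqref{nd}, the maximum is then at least $1$ when $R$ is large. Hence, with positive probability, $\sum_z\pi(x,x+z)f(x+z)\ge e^{\lambda_*-2\epsilon}f(x)$ for all $x\in V$. Iterate this inequality.
\end{proof}

Since $\Lambda_a\le H$, the lemma shows that $\min\Lambda_a=\Lambda_a(\theta_*)=\lambda_*$, and that the $\limsup$ is a limit on $\mathcal{K}$. The function $\Lambda_a$ is convex and $1$-Lipschitz for $|\cdot|_\infty$. Straight paths give $\Lambda_a(\theta)\ge|\theta|_\infty-C$. Hence $\mathcal{K}$ is compact and convex.

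For a nearest-neighbor path $\gamma=(x_0,\dots,x_n)$, write $|\gamma|=n$, $X(\gamma)=x_n-x_0$, $\pi(\gamma)=\prod_{i<n}\pi(x_i,x_{i+1})$ and
\[
W_{\theta,r}(\gamma):=\E[\pi(\gamma)]\,e^{\langle\theta,X(\gamma)\rangle-r|\gamma|}.
\]
We say that $\gamma$ \emph{uses} the sites $x_0,\dots,x_{n-1}$. The weight $W_{\theta,r}$ is multiplicative over pieces that use disjoint sets of sites. The weight of a set of paths is the sum of their weights. Paths start at $0$ unless another starting point is specified.

Fix a nonzero linear function $h$ on $\mathbb{R}^d$, called the \emph{height}, and put $h(\gamma)=h(X(\gamma))$. Let $L=\max_{z\in U}h(z)$, attained at $z_*$.
\begin{itemize}
\item A path with $n\ge1$ is a \emph{bridge} if $h(x_0)\le h(x_i)<h(x_n)$ for all $i<n$.
\item A time $j$ other than an endpoint is a \emph{cut time} of a finite or infinite path if $h(x_i)<h(x_j)\le h(x_k)$ whenever $i<j\le k$.
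\item A \emph{block} is a bridge with no cut time. Let $\mathcal{B}$ be the set of blocks, and put $F(\theta,r):=W_{\theta,r}(\mathcal{B})$.
\end{itemize}
Every bridge is a concatenation of blocks in exactly one way, and these blocks use disjoint sets of sites. So the total weight of all bridges is $\sum_{k\ge1}F(\theta,r)^k$. For $r>\Lambda_a(\theta)$, this sum is at most $\sum_nE_o[e^{\langle\theta,X_n\rangle-rn}]<\infty$. Monotone convergence gives, as in \cite{K,Y},
\begin{equation}\label{kesten}
F(\theta,\Lambda_a(\theta))\le1\qquad\text{for every $\theta$ and every choice of $h$.}
\end{equation}

\subsection{The mass gap}\label{sub:gap}

For the rest of this section, fix $\theta\ne\theta_*$ and set
\begin{gather*}
r=\Lambda_a(\theta),\qquad W=W_{\theta,r},\qquad h(x)=\langle\theta-\theta_*,x\rangle,\\
w(x,x+z)=\pi(x,x+z)e^{\langle\theta_*,z\rangle-r}.
\end{gather*}
Let $w(\gamma)$ be the product of $w$ along $\gamma$. Then
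\[
W(\gamma)=\E[w(\gamma)]\,e^{h(\gamma)}\qquad\text{and}\qquad\sum_zw(x,x+z)\le e^{\lambda_*-r}\le1\quad\text{a.s.}
\]
So $w$ is the kernel of a Markov chain with killing, which we call the \emph{killed walk}. We consider two cases:
\begin{itemize}
\item[(I)] $\epsilon:=r-\lambda_*>0$;
\item[(II)] $r=\lambda_*$, and the assumptions of Theorem \ref{flatthm} hold.
\end{itemize}
In case (II), $w\ge\kappa_0$ for some $\kappa_0\in(0,1)$.

\begin{proposition}\label{gap}
In both cases, $\sum_{\gamma\in\mathcal{B}}W(\gamma)e^{ch(\gamma)}<\infty$ for some $c>0$.
\end{proposition}

Call a path with $n\ge1$ a \emph{crossing} if $h(x_0)-L<h(x_i)<h(x_n)$ for all $i<n$. Adding the step $z_*$ at the beginning turns a crossing into a bridge, and multiplies its weight by the constant $W(z_*)>0$. By \eqref{kesten}, the weight of bridges, as a measure in $h(\gamma)$, is the renewal measure of a sub-probability measure on $(0,\infty)$. Therefore
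\begin{equation}\label{ren}
W\big(\text{bridges or crossings with }h(\gamma)\in[t,t+s]\big)\le C(1+s)
\end{equation}
for all $t\in\mathbb{R}$ and $s\ge0$.

Let $M\ge\max(4L,2)$ be a multiple of $L$. For $N\ge1$, let $\mathcal{B}_N$ be the set of blocks with $(N+1)M\le h(\gamma)<(N+2)M$. Constants do not depend on $N$, and they depend on $M$ only when this is indicated. For $\gamma=(x_0,\dots,x_n)\in\mathcal{B}_N$, put $u_0=0$, $t_{N+1}=n$ and, for $1\le k\le N$,
\[
u_k=1+\max\{i:h(x_i)<kM\},\qquad t_k=\min\{i\ge u_{k-1}:h(x_i)\ge kM\}.
\]
Then $u_{k-1}<t_k\le u_k$, and $\gamma$ is the concatenation $\beta_1\eta_1\beta_2\cdots\eta_N\beta_{N+1}$ of the pieces
\[
\beta_k=\gamma[u_{k-1},t_k],\qquad\eta_k=\gamma[t_k,u_k].
\]
Each $\beta_k$ is a crossing that uses only sites of the slab $S_k$, where
\[
S_k=\{(k-1)M\le h<kM\}\ \text{ for }k\le N,\qquad S_{N+1}=\{h\ge NM\}.
\]
The \emph{hair} $\eta_k$ may have length zero. It stays in $\{h\ge(k-1)M\}$, and both of its endpoints have heights in $[kM,kM+L)$.

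Call a level $k\in\{0,\dots,N\}$ \emph{short} if $h(x_i)<(k+1)M$ for all $i\le u_k$. If $k$ is not short, then some hair $\eta_i$ with $i\le k$ reaches height $(k+1)M$. Given a constant $A$, call $k\ge1$ \emph{clean} if $k-1$ and $k$ are short and $|X(\eta_k)|_1\le AM$.

\begin{lemma}\label{clean}
In both cases, $A$ and $M$ can be chosen so that the weight of the blocks in $\mathcal{B}_N$ with fewer than $N/2$ clean levels decays exponentially in $N$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{gap}, given Lemma \ref{clean}]
Fix $A$ and $M$ as in the lemma. It suffices to show that the blocks in $\mathcal{B}_N$ with at least $N/2$ clean levels also have exponentially small weight.

Let $J\ge3$ and $j=\lfloor N/(2J)\rfloor$. Put $k_0=0$, and let $k_i$ be the $(iJ)$-th clean level for $1\le i\le j$. Write
\[
\gamma=\zeta_1\eta_{k_1}\zeta_2\cdots\zeta_j\eta_{k_j}\zeta_{j+1}.
\]
For $i\le j$ the level $k_i-1$ is short, so $\zeta_i$ is a crossing that uses only sites of $\{k_{i-1}M\le h<k_iM\}$. The piece $\zeta_{j+1}$ is a crossing in $\{h\ge k_jM\}$. Thus the $\zeta_i$ use disjoint slabs.

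Each $\eta_{k_i}$ stays in $\{(k_i-1)M\le h<(k_i+1)M\}$. The sum of $w$ over such paths with given endpoints is a Green function of the killed walk in this slab. It is bounded by a deterministic constant $C_M$. In case (I) this follows from the killing. In case (II) it holds because $2M/L$ consecutive steps $z_*$ lead out of the slab. Moreover, $X(\eta_{k_i})$ has at most $(2AM+1)^d$ possible values, and $h(\eta_{k_i})\le L$.

For $i\le j$, the piece $\zeta_i$ has no cut time at a height in $[(k_{i-1}+1)M,(k_i-1)M]$. Indeed, the part of $\gamma$ before $\zeta_i$ lies strictly below this interval, since $k_{i-1}$ is short. The part after $\zeta_i$ does not go below $(k_i-1)M$. So such a time would be a cut time of the block $\gamma$.

It follows that $\zeta_i$, with the step $z_*$ added at the beginning, consists of a block of height at least $(J-2)M$ between two possibly empty bridges of height at most $2M$. The level $k_i$ is determined by the endpoint of $\zeta_i$. By \eqref{ren}, the total weight of all possible $\zeta_i$ from a given starting point is at most $C_M\delta_J$, where
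\[
\delta_J:=W\big(\gamma\in\mathcal{B}:h(\gamma)\ge(J-2)M\big).
\]
By \eqref{kesten}, $\delta_J\to0$ as $J\to\infty$. The possible $\zeta_{j+1}$ have total weight at most $CM$.

Now fix the endpoints of all pieces, and bound the sums over the $\eta_{k_i}$ in each environment. The remaining expectation factorizes over the $\zeta_i$. Summing over the endpoints gives the bound $CM(C_M'\delta_J)^j$. Choose $J$ with $C_M'\delta_J\le1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{clean} in case (I)]
For a.e.\ environment,
\begin{equation}\label{g}
\sum_{\eta:x\to y}w(\eta)e^{\epsilon|\eta|/2}\le g(y-x):=\sum_{n\ge|y-x|_1}e^{-\epsilon n/2},
\end{equation}
and $g$ is summable over $\mathbb{Z}^d$. Fix the endpoints of all pieces and apply \eqref{g} to the hairs. The sums over the $\beta_k$ are independent. We have $|h(\beta_k)-M|\le L$ and $h(\eta_k)\le L$ for $k\le N$. So summing over the endpoints with \eqref{ren} gives
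\[
\sum_{\gamma\in\mathcal{B}_N}W(\gamma)\exp\Big\{\frac\epsilon2\sum_k|\eta_k|\Big\}\le M\,C^{N+1},
\]
where $C$ does not depend on $M$.

Take $A=1$. If $\eta_i$ reaches height $(k+1)M$ with $k\ge i$, then $L|\eta_i|\ge(k+1-i)M/2$. Hence at most $2L\sum_i|\eta_i|/M$ levels are not short, and at most $(4L+1)\sum_i|\eta_i|/M$ levels are not clean. The blocks in question therefore satisfy $\sum_i|\eta_i|\ge NM/(8L+2)$. Their weight is at most $MC^{N+1}e^{-\epsilon NM/(16L+4)}$. Take $M$ large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{clean} in case (II)]
By \eqref{gen}, there is an $a\in(0,1)$ such that each site is \emph{killing}, meaning $\sum_zw(x,x+z)\le1-a$, with probability at least $a$. Consider the first step taken from each new site. Averaging over the environment, we get
\begin{equation}\label{range}
\text{Prob}(\text{the killed walk reaches $m$ distinct sites})\le(1-a^2)^{m-1}.
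\end{equation}
Let $\ran(\gamma)$ be the number of distinct sites of $\gamma$. A bridge ends at a new site, so bridges with the same value of $\ran$ correspond to disjoint events for the killed walk. Hence
\begin{equation}\label{range2}
\sum_{\gamma\in\mathcal{B}:\,\ran(\gamma)=m}w(\gamma)\le1,\qquad
\sum_{\gamma\in\mathcal{B}:\,\ran(\gamma)=m}\E[w(\gamma)]\le(1-a^2)^{m-1}.
\end{equation}

\emph{Step 1: the range.} On $\mathcal{B}_N$ we have $h(\gamma)\le3NM$. By \eqref{range2}, there is a constant $A_1$ such that the blocks in $\mathcal{B}_N$ with $\ran(\gamma)>A_1NM$ have weight at most $Ce^{-NM}$. We discard them.

Put $A=8A_1$. If $k$ is short, then $\eta_k$ lies in $\{(k-1)M\le h<(k+1)M\}$, and every site is in at most two of these slabs. So at most $N/4$ short levels have $|X(\eta_k)|_1>AM$. It remains to treat the blocks for which at least $N/8$ levels are not short.

We count the possible \emph{skeletons} $((x_{t_k},x_{u_k})_{k\le N},x_n)$. List these $2N+1$ points in the order in which they are met by a walk from $0$ around a spanning tree of the range. The increments of the list have total $\ell^1$ length at most $2A_1NM$. So there are at most $e^{2A_1N}(\sum_ye^{-|y|_1/M})^{2N+1}$ lists. The height of a point determines its level, so each list comes from at most $2^N$ skeletons. The number of skeletons is therefore at most $(CM)^{3dN}$.

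\emph{Step 2: regions without killing.} Partition $\mathbb{Z}^d$ into cubes of side $R\le M$. Call a cube \emph{good} if it contains a killing site, and \emph{bad} otherwise. The walk around the spanning tree shows that $\gamma$ meets at most $C_1NM/R$ cubes, where $C_1$ depends only on $d$ and $A_1$.

Put $b=1/(16dL)$. Let $\mathcal{G}$ be the event that every connected family of at most $C_1NM/R$ cubes, one of which contains $0$, has at most $bNM/R$ bad cubes. Counting such families and their subsets gives
\[
\mathbb{P}(\mathcal{G}^c)\le C^{NM/R}(1-a)^{bNMR^{d-1}}.
\]
Since $d\ge2$, we can fix $R$, independently of $M$ and $N$, so that this is at most $e^{-5NM}$. By the first bound in \eqref{range2}, environments outside $\mathcal{G}$ contribute at most $A_1NMe^{-2NM}$ to the weight.

Let $\nu(\eta)$ be the number of good cubes visited by $\eta$. If $k$ is not short, then some hair visits each of the $M/L$ layers $\{jL\le h<(j+1)L\}$ that make up $\{kM\le h<(k+1)M\}$. A cube meets at most $dR$ layers. So the hairs together visit at least $2bNM/R$ cubes, and
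\begin{equation}\label{nu}
\sum_k\nu(\eta_k)\ge bNM/R\qquad\text{on }\mathcal{G}.
\end{equation}

\emph{Step 3: summing the hairs.} Fix a skeleton and write $y_k=x_{u_k}$. Consider the killed walk, killed also when it enters $\{h<(k-1)M\}$. Let $G_k$ be its expected number of visits to $y_k$ when it starts at $y_k$.

On entering a good cube, the killed walk dies before leaving it with probability at least $\delta_0=a\kappa_0^{dR}$. By the strong Markov property, the sum of $w$ over all possible $\eta_k$ with $\nu(\eta_k)\ge m\ge1$ is at most $(1-\delta_0)^{m-1}G_k$. Hence there is a $\delta=\delta(R)>0$ such that
\begin{equation}\label{hair}
\sum_{\eta_k}w(\eta_k)e^{\delta\nu(\eta_k)}\le CG_k.
\end{equation}

The reciprocal of $G_k$ is the probability of never returning to $y_k$. Taking $M/L+1$ steps $-z_*$ shows that $G_k\le\kappa_0^{-M/L-1}$. If $S_{k+1}$ contains a killing site within $\ell^1$ distance $M^{3/4}$ of $y_k$, then also $G_k\le a^{-1}\kappa_0^{-M^{3/4}}$. Let $\Gamma_k$ be the second bound when such a site exists, and the first bound otherwise. Then $\Gamma_k$ depends only on the environment in $S_{k+1}$. For large $M$, the probability that no such site exists is at most $e^{-cM^{3/2}}$, because $d\ge2$.

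Let $B_k$ be the sum of $w$ over all possible $\beta_k$. It depends only on the environment in $S_k$. It is at most a hitting probability, so $B_k\le1$. Also $\E[B_k]\le Ce^{-M}$, by \eqref{ren} and $h(\beta_k)\ge M-L$. Thus, for large $M$,
\[
\E[\Gamma_kB_{k+1}]\le Ca^{-1}\kappa_0^{-M^{3/4}}e^{-M}+\kappa_0^{-M/L-1}e^{-cM^{3/2}}\le e^{-M+CM^{3/4}}.
\]
The variables $B_1,\Gamma_1B_2,\dots,\Gamma_NB_{N+1}$ are independent. By \eqref{nu}, \eqref{hair} and the count of skeletons, environments in $\mathcal{G}$ contribute at most
\[
(CM)^{3dN}\,e^{(N+2)M}\,e^{-\delta bNM/R}\,e^{(N+1)(-M+CM^{3/4})}
\]
to the weight. Since $\delta$, $b$ and $R$ do not depend on $M$, this decays exponentially in $N$ once $M$ is large.
\end{proof}

\section{Strict convexity and analyticity}

\subsection{Logarithmic moment generating function}

\begin{lemma}\label{root}
Let $\theta\in\mathcal{C}$, and define blocks using $h=\langle\theta-\theta_*,\cdot\rangle$. Then the series $F$ converges and is analytic near $(\theta,\Lambda_a(\theta))$, and $F(\theta',\Lambda_a(\theta'))=1$ for all $\theta'$ near $\theta$.
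\end{lemma}

\begin{proof}
We are in case (I) of Section \ref{sub:gap}. The blocks of length $n$ with $h(\gamma)\le\epsilon n/2$ have weight at most $e^{-\epsilon n/2}$. By Proposition \ref{gap}, the other blocks of length $n$ have weight at most $Ce^{-c\epsilon n/2}$. Since $|X(\gamma)|_1\le|\gamma|$, the first claim follows.

Suppose that $|\theta'-\theta|_\infty+|r'-r|\le\epsilon/2$. Every path $\eta$ with $h(\eta)\le0$ satisfies
\[
\pi(\eta)e^{\langle\theta',X(\eta)\rangle-r'|\eta|}\le w(\eta)e^{\epsilon|\eta|/2}.
\]
Now take any path $\gamma=(0,x_1,\dots,x_n)$ with $h(x_n)>0$. Let $s$ be the last time with $h(x_s)\le0$, and let $t$ be the first later time with $h(x_t)\ge h(x_n)$. Then $\gamma[s,t]$ is a bridge, and the other two pieces have nonpositive height increments. Applying \eqref{g} to these two pieces, and to the paths with $h(x_n)\le0$, we get
\[
\sum_nE_o\big[e^{\langle\theta',X_n\rangle-r'n}\big]\le\|g\|_1+\|g\|_1^2\sum_{k\ge1}F(\theta',r')^k.
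\]
So $F(\theta',r')<1$ implies $\Lambda_a(\theta')\le r'$.

Let $\theta'$ be near $\theta$. If $F(\theta',\Lambda_a(\theta'))<1$, then by continuity $F(\theta',r')<1$ for some $r'$ slightly below $\Lambda_a(\theta')$. This contradicts the previous implication. Together with \eqref{kesten}, this proves the second claim.
\end{proof}

In particular,
\begin{equation}\label{Q}
\Q_\theta(\gamma):=\E[\pi(\gamma)]\,e^{\langle\theta,X(\gamma)\rangle-\Lambda_a(\theta)|\gamma|},\qquad\gamma\in\mathcal{B},
\end{equation}
is a probability measure on the blocks for $h=\langle\theta-\theta_*,\cdot\rangle$. We write $\Q_\theta[\cdot]$ for its expectation, and $\tau=|\gamma|$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
From here the argument follows \cite{Y}. Since $\partial_rF<0$, Lemma \ref{root} and the analytic implicit function theorem show that $\Lambda_a$ is analytic on $\mathcal{C}$. Differentiating twice gives
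\begin{equation}\label{grad}
\nabla\Lambda_a(\theta)=\frac{\Q_\theta[X]}{\Q_\theta[\tau]},\qquad
\langle u,\nabla^2\Lambda_a(\theta)u\rangle=\frac{\Q_\theta\big[\langle u,X-\tau\nabla\Lambda_a(\theta)\rangle^2\big]}{\Q_\theta[\tau]}.
\end{equation}
Positive definiteness follows from this fact:
\begin{equation}\label{span}
\text{if $\langle u,X(\gamma)\rangle=s|\gamma|$ for all blocks of positive weight, then $u=0$.}
\end{equation}
To prove \eqref{span}, note that the identity extends to all bridges of positive weight. By \eqref{nd}, these include the single step $z_*$. They also include the path with steps $z_*,z_*,z,z_*,z_*$, where $z\in U$ is orthogonal to $z_*$ if $d\ge2$, and $z=-z_*$ if $d=1$. So $\langle u,\cdot\rangle$ equals $s$ on a spanning set that contains two opposite vectors. Hence $s=0$ and $u=0$.

Finally, let $\xi=\nabla\Lambda_a(\theta)$ and $\delta>0$. The step $z_*$ is a block, so the law of $\tau$ is aperiodic. The renewal theorem and the law of large numbers give
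\begin{equation}\label{lower}
\lim_{n\to\infty}W_{\theta,\Lambda_a(\theta)}\big(\text{bridges with $|\gamma|=n$ and $|X(\gamma)-n\xi|\le\delta n$}\big)=\frac1{\Q_\theta[\tau]}>0.
\end{equation}
So the $\limsup$ is a limit on $\mathcal{C}$. The remaining claims were proved after Lemma \ref{trap}.
\end{proof}

\subsection{Rate function}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Since $\Lambda_a(\theta)\ge|\theta|_\infty-C$, every $\xi\in\mathcal{D}$ is a subgradient of $\Lambda_a$ at some point. Conversely, a subgradient $\xi$ at $\theta$ has $|\xi|_1\le1$. Suppose that $|\xi|_1=1$, and choose $u$ with $|u|_\infty=\langle u,\xi\rangle=1$. The Lipschitz bound then forces $\Lambda_a(\theta+tu)=\Lambda_a(\theta)+t$ for all $t\ge0$. This contradicts (a), because the ray enters $\mathcal{C}$. So $\mathcal{D}$ is exactly the set of all subgradients.

If $\xi$ is a subgradient at two distinct points, then $\Lambda_a$ is affine between them, and neither point lies in $\mathcal{C}$. Hence $\nabla\Lambda_a$ is injective on $\mathcal{C}$, and
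\begin{equation}\label{Fsub}
\mathcal{F}=\bigcup_{\theta\in\mathcal{K}}\partial\Lambda_a(\theta).
\end{equation}
By the inverse function theorem, $\mathcal{A}$ is open and the inverse $\xi\mapsto\theta(\xi)$ is analytic. On $\mathcal{A}$, the function $I_a(\xi)=\langle\theta(\xi),\xi\rangle-\Lambda_a(\theta(\xi))$ is analytic, with Hessian $\nabla^2\Lambda_a(\theta(\xi))^{-1}$.

The set \eqref{Fsub} is compact because $\mathcal{K}$ is compact. It is star-shaped because each $\partial\Lambda_a(\theta)$ in the union is convex and contains $0$. For $\xi\in\mathcal{F}$, the supremum defining $I_a(\xi)$ is attained in $\mathcal{K}$, which gives \eqref{flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
The upper bound is that of the G\"artner--Ellis theorem \cite[Theorem 2.3.6(a)]{DZ}. For the lower bound, let $\xi\in\mathcal{A}$ and $t\in[0,1]$. Make the first $\lfloor tn\rfloor$ steps form a bridge as in \eqref{lower}. Then keep the walk in a translate of the cube of Lemma \ref{trap} that has the endpoint of the bridge as a lowest point. The two parts use disjoint sets of sites. Hence, for every neighborhood $O$ of $t\xi$,
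\[
\liminf_{n\to\infty}\frac1n\log P_o(X_n/n\in O)\ge-tI_a(\xi)+(1-t)\lambda_*.
\]
The choices $t=1$ and $t=0$ give the lower bound on $\mathcal{A}$ and at $0$.

Any other point of $\mathcal{F}$ has the form $t\xi'$, where $\xi'$ is the far endpoint of the intersection of $\mathcal{F}$ with a ray. Let $\xi\to\xi'$ within $\mathcal{A}$. Since $I_a$ is continuous on $\mathcal{D}$, the right-hand side tends to $-I_a(t\xi')$ by \eqref{flat}. Points of $\partial\mathcal{D}$ are covered by the inequality $I_a(s\xi)\le sI_a(\xi)+(1-s)I_a(0)$ as $s\uparrow1$. Outside $\overline{\mathcal{D}}$ we have $I_a=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iso}]
By symmetry and convexity, $\lambda_*=\Lambda_a(0)=0$. Suppose that $\mathcal{K}\ne\{0\}$. Then, for the same reasons, there is a $t>0$ with $\Lambda_a(tz)=0$ for all $z\in U$. If $T_x$ is the hitting time of $x$, this gives $E_o[e^{-\lambda T_x}]\le C_\lambda e^{-t|x|_\infty}$ for every $\lambda>0$.

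Following Zerner \cite{Z}, put $\alpha_\lambda(x,y)=-\log E_x^\omega[e^{-\lambda T_y};T_y<\infty]$ for $\lambda\ge0$. This function satisfies the triangle inequality, and it is at most $(\lambda-\log\kappa)|x-y|_1$. For $\lambda>0$, subadditivity and Jensen's inequality give
\[
\E[\alpha_\lambda(0,x)]\ge\lim_{k\to\infty}\frac1k\E[\alpha_\lambda(0,kx)]\ge t|x|_\infty.
\]
Letting $\lambda\downarrow0$, we get $\E[\alpha_0(0,x)]\ge t|x|_\infty$ for all $x$. By the subadditive ergodic theorem and the linear upper bound, a.s.\ $\alpha_0(0,x)\ge t|x|_\infty/2$ for all but finitely many $x$. So the walk visits only finitely many sites, which is impossible under \eqref{ue}.

Thus $\mathcal{K}=\{0\}$, and $\mathcal{F}=\partial\Lambda_a(0)=\{I_a=0\}$. By \cite{V}, this set is a point or a segment. It is invariant under the lattice symmetries and $d\ge2$, so it equals $\{0\}$.
\end{proof}

\section{The flat set}

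Throughout this section the assumptions of Theorem \ref{flatthm} hold. By \eqref{range},
\[
E_o\big[e^{\langle\theta,X_n\rangle-\lambda_*n}\big]\le\sum_m(1-a^2)^{m-1}e^{m|\theta-\theta_*|_\infty}.
\]
The right-hand side is finite for $\theta$ near $\theta_*$, so $\theta_*\in\operatorname{int}\mathcal{K}$. Fix $\theta\in\partial\mathcal{K}$. We are then in case (II) of Section \ref{sub:gap}, and we use its notation.

\begin{lemma}\label{time}
$\sum_{\gamma\in\mathcal{B}}W(\gamma)\,|\gamma|\,e^{c\ran(\gamma)}<\infty$ for some $c>0$.
\end{lemma}

\begin{proof}
Split the blocks with $\ran(\gamma)=m$ according to whether $h(\gamma)\le a^2m/2$. Then \eqref{range2} and Proposition \ref{gap} show that $\sum W(\gamma)e^{2c\ran(\gamma)}<\infty$ for some $c>0$.

Consider the contribution of the blocks of length $n$ to $\sum W(\gamma)e^{c\ran(\gamma)}$. Those with $\ran(\gamma)\ge(3/c)\log n$ contribute $O(n^{-3})$. The others contribute at most $n^C$ times the averaged probability that the killed walk survives $n$ steps inside the ball of radius $(3/c)\log n$.

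Outside an event of probability $C(\log n)^de^{-c'(\log n)^{3/2}}$, every site of this ball is within distance $(\log n)^{3/4}$ of a killing site. In that case, each stretch of $\lfloor(\log n)^{3/4}\rfloor+1$ steps kills the walk with probability at least $a\kappa_0^{(\log n)^{3/4}}$. The survival probability is then at most $e^{-\sqrt n}$ for large $n$. So the second contribution is also $O(n^{-3})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flatthm}]
Keep the blocks defined by $h=\langle\theta-\theta_*,\cdot\rangle$. We have $|X(\gamma)|_1\le\ran(\gamma)$. So, by Lemma \ref{time}, the series for $F(\theta',r)$ and for its first derivatives converge uniformly when $\theta'$ is in a complex neighborhood of $\theta$ and $\operatorname{Re}r\ge\lambda_*$.

In polar coordinates about $\theta_*$, the boundary $\partial\mathcal{K}$ is the graph of a continuous function. Hence $\theta$ has a small neighborhood $O$ such that $O\cap\mathcal{C}$ is connected. On $O\cap\mathcal{C}$, the function $\theta'\mapsto F(\theta',\Lambda_a(\theta'))$ is analytic. The points $\theta_*+t(\theta-\theta_*)$ with $t>1$ lie in $\mathcal{C}$ and define the same blocks as $\theta$. By Lemma \ref{root}, the function equals $1$ near such points. So it equals $1$ on all of $O\cap\mathcal{C}$, and by continuity
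\[
F(\theta',\lambda_*)=1\qquad\text{for }\theta'\in O\cap\partial\mathcal{K}.
\]
In particular, \eqref{Q} defines a probability measure with $\Q_\theta[\tau]<\infty$ at the boundary point $\theta$ as well.

The analytic function $F(\cdot,\lambda_*)$ has gradient $\Q_\theta[X]$ at $\theta$. Since $h(\Q_\theta[X])>0$, its radial derivative is positive. Near $\theta$, its level set $\{F(\cdot,\lambda_*)=1\}$ is therefore an analytic radial graph, which must coincide with $\partial\mathcal{K}$. Its Hessian $\Q_\theta[XX^T]$ is positive definite by \eqref{span}. So $\partial\mathcal{K}$ has positive curvature.

On $O\cap\mathcal{C}$ we have $\nabla\Lambda_a=-\nabla_\theta F/\partial_rF$. By uniform convergence, this extends continuously to $O\cap\partial\mathcal{K}$, with boundary values
\[
v(\theta')=\frac{\sum_{\gamma\in\mathcal{B}}X(\gamma)W_{\theta',\lambda_*}(\gamma)}{\sum_{\gamma\in\mathcal{B}}|\gamma|\,W_{\theta',\lambda_*}(\gamma)}.
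\]
As $\theta\in\partial\mathcal{K}$ was arbitrary, $v$ is an analytic field of nonzero outer normal vectors on $\partial\mathcal{K}$.

The subdifferential of a finite convex function at a point is the closed convex hull of the limits of its gradients at nearby points \cite[Theorem 25.6]{R}. Hence $\partial\Lambda_a(\theta)=[0,v(\theta)]$ on $\partial\mathcal{K}$, while $\partial\Lambda_a=\{0\}$ on $\operatorname{int}\mathcal{K}$. By positive curvature, the Gauss map $v/|v|$ has an analytic inverse $\vartheta:\mathbb{S}^{d-1}\to\partial\mathcal{K}$. Now \eqref{Fsub} gives the stated form of $\mathcal{F}$, with $\varrho(u)=|v(\vartheta(u))|$.

By \eqref{flat}, $I_a(\xi)=-\lambda_*+\langle\vartheta(\xi/|\xi|),\xi\rangle$ on $\mathcal{F}\setminus\{0\}$, and this expression is analytic. Finally, $\partial I_a(\xi)=\{\theta:\xi\in\partial\Lambda_a(\theta)\}$. This set is a single point for $\xi\in\mathcal{D}\setminus\{0\}$, and it equals $\mathcal{K}$ for $\xi=0$. The claims about differentiability follow.
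\end{proof}

\section{Minimizer of Varadhan's variational formula}

Assume \eqref{ue}. Let $\theta\in\mathcal{C}$, or let $\theta\in\partial\mathcal{K}$ under the assumptions of Theorem \ref{flatthm}. Define $r$, $h$ and $W$ as in Section \ref{sub:gap}. Since $\Q_\theta[\tau]<\infty$, a two-sided concatenation of i.i.d.\ blocks with law $\Q_\theta$ has a stationary version $\mu_\theta\in\mathcal{E}$. Its velocity $m(\mu_\theta)=\Q_\theta[X]/\Q_\theta[\tau]$ equals $\nabla\Lambda_a(\theta)$ in the first case and $v(\theta)$ in the second. In both cases $h(m(\mu_\theta))>0$.

\subsection{Existence of the minimizer}

For $\mu\in\mathcal{E}$, let $\mathrm{ent}(\mu)$ be the entropy rate of the increments. Then
\begin{equation}\label{ent}
\mathfrak{I}_a(\mu)=-\mathrm{ent}(\mu)-E_\mu[\log q(\mathbf{X},X_1)].
\end{equation}

\begin{lemma}\label{exist}
$\mathfrak{I}_a(\mu_\theta)=\langle\theta,m(\mu_\theta)\rangle-r=I_a(m(\mu_\theta))$.
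\end{lemma}

\begin{proof}
Under $\mu_\theta$, the endpoints of the blocks are exactly the cut times, so they are determined by the path. Abramov's formula for the entropy of an induced transformation gives $\mathrm{ent}(\mu_\theta)=-\Q_\theta[\log W]/\Q_\theta[\tau]$. This is finite by \eqref{ue}.

The sites used by a block are not visited before that block. So the product of the factors $q$ along a block $\gamma$ is $W_{0,0}(\gamma)$, and
\[
E_{\mu_\theta}[\log q(\mathbf{X},X_1)]=\Q_\theta[\log W_{0,0}]/\Q_\theta[\tau].
\]
Since $\log W-\log W_{0,0}=\langle\theta,X\rangle-r\tau$, the first equality follows from \eqref{ent}. The second holds because $m(\mu_\theta)\in\partial\Lambda_a(\theta)$.
\end{proof}

\subsection{Uniqueness of the minimizer}

\begin{lemma}\label{unique}
If $\mu\in\mathcal{E}$ satisfies $h(m(\mu))>0$ and $\mathfrak{I}_a(\mu)=\langle\theta,m(\mu)\rangle-r$, then $\mu=\mu_\theta$.
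\end{lemma}

\begin{proof}
Let $\gamma_n=(X_0,\dots,X_n)$, and let $\mu_n$ be its law under $\mu$. The weight $W_{0,0}(\gamma_n)$ is a product of $n$ factors $q\in[\kappa,1]$, each computed from the past since time $0$. The factor at time $k$ agrees with the one computed from the infinite past, unless $X_k$ was visited at a negative time. By transience, the probability of this tends to $0$ as $k\to\infty$. So the ergodic theorem, the Shannon--McMillan theorem and \eqref{ent} give
\[
\frac1n\log\frac{\mu_n(\gamma_n)}{W(\gamma_n)}\longrightarrow\mathfrak{I}_a(\mu)-\langle\theta,m(\mu)\rangle+r=0\qquad\text{in $\mu$-probability.}
\]
Consequently,
\begin{equation}\label{typ}
W(A_n)\ge e^{-o(n)}\qquad\text{whenever }\mu_n(A_n)\to1.
\end{equation}

Fix a finite sequence of blocks $\sigma=(\sigma_1,\dots,\sigma_l)$. Let $\rho$ be the $\mu$-probability that $0$ is a cut time. Let $\rho_\sigma$ be the probability that $0$ is a cut time and the next $l$ blocks form $\sigma$.

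By the ergodic theorem, $X_k=km(\mu)+o(|k|)$ as $|k|\to\infty$. Since $h(m(\mu))>0$, there are integers $j_n=o(n)$ for which the following holds with probability tending to $1$. The path $\gamma_n^+$, obtained by adding $j_n$ steps $z_*$ at each end of $\gamma_n$, is a bridge. Along the part $(X_k)_{j_n\le k\le n-j_n}$, its cut times are those of the doubly infinite path. Using the ergodic theorem again, we see that, with probability tending to $1$, the bridge $\gamma_n^+$
\begin{itemize}
\item has height at least $nh(m(\mu))/2$,
\item consists of $(\rho+o(1))n$ blocks, and
\item contains $(\rho_\sigma+o(1))n$ occurrences of $\sigma$.
\end{itemize}
The map $\gamma_n\mapsto\gamma_n^+$ is injective, and $W(\gamma_n^+)\ge e^{-o(n)}W(\gamma_n)$ by \eqref{ue}. By \eqref{typ}, the bridges with these three properties have weight at least $e^{-o(n)}$.

This weight is a sum over $O(n)$ values of $k$ of the probability that $k$ independent blocks with law $\Q_\theta$ form such a bridge. If $\rho=0$, these probabilities are exponentially small in $n$, by Proposition \ref{gap} and Chebyshev's inequality. If $\rho>0$ and $\rho_\sigma\ne\rho\prod_i\Q_\theta(\sigma_i)$, they are exponentially small by Hoeffding's inequality, applied to the occurrences of $\sigma$ in each residue class modulo $l$.

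Hence $\rho>0$ and $\rho_\sigma=\rho\prod_i\Q_\theta(\sigma_i)$ for every $\sigma$. So, given that $0$ is a cut time, the blocks of $\mu$ are i.i.d.\ with law $\Q_\theta$. This conditional law determines the stationary ergodic measure $\mu$, and therefore $\mu=\mu_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minthm}]
A velocity in $\mathcal{A}$ has the form $\xi=m(\mu_\theta)$ with $\theta\in\mathcal{C}$. Under the assumptions of Theorem \ref{flatthm}, a velocity in $\mathcal{F}\setminus\{0\}$ has the form $\xi=t\,m(\mu_\theta)$ with $\theta\in\partial\mathcal{K}$ and $0<t\le1$. Here $t=1$ exactly when $\xi\in\partial\mathcal{F}$.

In each case $h(\xi)>0$ and $I_a(\xi)=\langle\theta,\xi\rangle-\Lambda_a(\theta)$. By Lemma \ref{unique}, the only possible minimizer is $\mu_\theta$. If $\xi=m(\mu_\theta)$, then it is a minimizer by Lemma \ref{exist}. If $t<1$, then it has the wrong velocity, so there is no minimizer.
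\end{proof}

\end{document}
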